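\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\V}{\mathscr V}
\newcommand{\Err}{\mathscr E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tS}{\tilde S_0}

\begin{document}
\title[Optimal perturbation rates for SDEs in UMD spaces]{Optimal perturbation rates for semi-linear stochastic differential equations in UMD Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ generate an analytic semigroup on a \textsc{umd} space $X$, and let $U$ solve
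\[
dU(t)=AU(t)\,dt+F(t,U(t))\,dt+G(t,U(t))\,dW_H(t),
\]
where $F$ and $G$ are Lipschitz maps into fractional domain or extrapolation spaces of $A$. We estimate the change of $U$ in $L^p(\Omega;C([0,1];X))$ when $A$ is replaced by $A_0$, in terms of the norm of the resolvent difference in $\calL(X_{\delta-1},X)$. Cox and Hausenblas obtained a linear bound for $p>2$ and a restricted range of $\delta\in[0,1]$. We treat all $\delta\ge0$ and all $p\in(0,\infty)$. We characterize the parameters for which a bound exists, and for each of them we find the optimal power of the resolvent distance and the optimal power of its logarithm. As an application we obtain endpoint rates for the Yosida approximation.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a \textsc{umd} Banach space of type $\tau\in(1,2]$. This article is about the dependence on $A$ of the solution of
\begin{equation}\label{SDE}\tag{SDE}
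\left\{\begin{aligned} dU(t)&=AU(t)\,dt+F(t,U(t))\,dt+G(t,U(t))\,dW_H(t),\quad t\in[0,1],\\ U(0)&=x_0.\end{aligned}\right.
\end{equation}
The operator $A$ generates an analytic $C_0$-semigroup $S$, with fractional domain and extrapolation spaces $X_\beta$, $\beta\in\R$. The coefficients $F$ and $G$ take values in $X_{\theta_F}$ and $\calL(H,X_{\theta_G})$, and satisfy the Lipschitz conditions of Section \ref{ss:sde}. Other finite time horizons reduce to $[0,1]$ by scaling.

Let $P_0$ be a bounded projection onto a subspace $X_0$ of $X$, and let $A_0$ generate an analytic $C_0$-semigroup $S_0$ on $X_0$. The perturbed equation is
\begin{equation}\label{SDE0}\tag{SDE$_0$}
\left\{\begin{aligned} dU^{(0)}(t)&=A_0U^{(0)}(t)\,dt+P_0F(t,U^{(0)}(t))\,dt+P_0G(t,U^{(0)}(t))\,dW_H(t),\\ U^{(0)}(0)&=P_0y_0,\end{aligned}\right.
\end{equation}
and the size of the perturbation is measured by
\[
D_\delta(A,A_0):=\|R(\lambda_0:A)-R(\lambda_0:A_0)P_0\|_{\calL(X_{\delta-1},X)},\qquad\delta\ge0.
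\]
Put $s_F=\frac32-\frac1\tau$ and $s_G=\frac12$. Cox and Hausenblas \cite[Theorem 3.1]{CH} proved that, for $x_0=y_0\in L^p(\Omega;X_\delta)$, the distance between $U$ and $U^{(0)}$ in $L^p(\Omega;C([0,1];X))$ is of order $D_\delta(A,A_0)$, provided
\begin{equation}\label{old}
p>2,\qquad 0\le\delta\le1,\qquad\delta<\min\{s_F+\theta_F,\ \tfrac12-\tfrac1p+\theta_G\}.
\end{equation}

We determine the rate for all values of the parameters. For $\bullet\in\{F,G\}$, call $\theta_\bullet$ \emph{admissible} if
\[
\theta_\bullet\ge0\qquad\text{or}\qquad\theta_\bullet>s_\bullet(\delta-1).
\]
For admissible $\theta_\bullet$ define
\[
\mu_\bullet=\frac{s_\bullet+\theta_\bullet}{\delta},\qquad
\nu_\bullet=\begin{cases}1,&\theta_\bullet\ge\delta-1,\\ \theta_\bullet/(\delta-1),&0\le\theta_\bullet<\delta-1.\end{cases}
\]
Quotients with denominator $\delta=0$ are read as $+\infty$. Let $r=\tau$ if $\tau<2$ and $r=1$ if $\tau=2$. With $\ell=\log(e+1/D)$, define two rate functions by
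\begin{equation}\label{rates}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&\ \nu_\bullet<\mu_\bullet\ &\ \nu_\bullet=\mu_\bullet\ &\ \nu_\bullet>\mu_\bullet\ \\ \hline
\rho_F(D)&D^{\nu_F}&D^{\nu_F}\ell^{1/r}&D^{\mu_F}\\
\rho_G(D)&D^{\nu_G}&D^{\nu_G}\ell&D^{\mu_G}\ell^{1/2}
\end{array}
\end{equation}
The main result is Theorem \ref{t:main}. If $\theta_F$ and $\theta_G$ are admissible, $D_\delta(A,A_0)\le D$ and $x_0=y_0$, it gives, for all $p\in(0,\infty)$ and $\eta\ge0$,
\begin{multline*}
\|U-U^{(0)}\|_{L^p(\Omega;C([0,1];X))}\\
\lesssim\big(D^{\min\{1,\eta/\delta\}}+\rho_F(D)+\rho_G(D)\big)\big(1+\|x_0\|_{L^p(\Omega;X_\eta)}\big).
\end{multline*}
In particular, the linear bound holds without the term $\frac1p$ in \eqref{old}. It also holds for $\delta>1$, provided $\theta_\bullet>\delta-s_\bullet$ for both indices. For $\delta=1$, which is the ordinary norm resolvent distance, all $\theta_F,\theta_G\ge0$ are covered, whereas \eqref{old} requires $\theta_G>\frac12+\frac1p$.

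Theorem \ref{t:opt} is the converse. Without admissibility there is no bound at all, however small $D$ is. With admissibility, the rates in the outer columns of \eqref{rates} are attained up to constants. Those in the middle column are attained up to a factor $\ell^{-\eps}$, for every $\eps>0$; we do not claim a lower bound with $\eps=0$ there. Thus no exponent in \eqref{rates} can be improved. In particular, the type of $X$ really does affect the rate. These are statements about the whole class of equations, and a particular pair $A,A_0$ may do better.

For the Yosida approximations $A_n$, with $\theta_F\ge0$, $0\le\theta_G<\frac12$, $\tau=2$ and smooth initial values, the rate is $n^{-1/2-\theta_G}\sqrt{\log n}$, and a single equation attains it for all large $n$. The rate in \cite[Theorem 4.1]{CH} is $n^{-\eta}$ with $\eta<\frac12-\frac1p+\theta_G$.

The closest earlier work is \cite{CH}, with its application to Galerkin methods in \cite{CH2}. Convergence without rates under strong resolvent convergence is proved in \cite{KN}. For Galerkin methods in Hilbert spaces, Kruse \cite{Kr} obtains optimal rates with the supremum in time outside the expectation. Pathwise uniform rates for a finite element scheme for the stochastic Allen--Cahn equation are given in \cite{LZ}. Sharp logarithmic bounds for suprema of stochastic integrals are known in $2$-smooth spaces: see Cox and van Winden \cite{CW}, who also avoid the loss of $\frac1p$ in path regularity, and Klioba and Veraar \cite{KV} for time discretizations in Hilbert spaces. Those bounds go back to exponential estimates such as Seidler's \cite{Se}, which use $2$-smoothness.

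Our proof needs a substitute for these estimates in an arbitrary \textsc{umd} space. Lemma \ref{l:gauss} provides a Gaussian tail bound in which the variance is the \emph{operator} norm of the integrand. This refinement is what gives $\ell$ rather than $\ell^{3/2}$ in the middle column. Its proof is the entropy argument underlying the Bou\'e--Dupuis formula \cite{BD,Le}. From \cite{CH} we take the resolvent identity \eqref{resid} and the idea of writing a convolution kernel as an average of indicators; see also \cite{PV}.

Section \ref{s:prelim} fixes the setting and proves the convolution estimates. Section \ref{s:main} contains the perturbation theorem, Section \ref{s:opt} its optimality, and Section \ref{s:yos} the Yosida approximation.

\subsection*{Notation}
We write $R(\lambda:A)=(\lambda-A)^{-1}$ and $\Sigma_\phi=\{z\ne0:|\arg z|<\phi\}$. The letter $I$ stands for a subinterval of $[0,1]$ of length $|I|>0$, and $J_j=(2^{-j-1},2^{-j}]$ for $j\ge0$. The symbols $\lesssim$ and $\eqsim$ denote one- and two-sided estimates up to constants. Banach spaces are complex. Results of \cite{CH} are numbered as in the arXiv version.

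\section{Preliminaries}\label{s:prelim}

\subsection{Analytic semigroups}
A generator $A$ is \emph{of type} $(\omega,\theta,K)$, with $\theta\in(0,\frac\pi2)$, if $|\lambda-\omega|\,\|R(\lambda:A)\|\le K$ on $\omega+\Sigma_{\pi/2+\theta}$. Fix a real $\lambda_0>\omega$ and put $B=\lambda_0-A$. The space $X_\beta$ is the completion of $\bigcap_n\mathsf D(B^n)$ for the norm $\|x\|_\beta=\|B^\beta x\|$. It is isometric to $X$. By \cite[Theorem 2.6.13]{Pa}, for $t>0$,
\begin{equation}\label{analytic}
\|B^\alpha e^{-tB}\|\lesssim t^{-\alpha}\quad(\alpha\ge0),\qquad\|B^{-\alpha}(1-e^{-tB})\|\lesssim t^\alpha\quad(0<\alpha\le1),
\end{equation}
with constants depending only on $\alpha,\lambda_0$ and the type.

\begin{lemma}\label{l:int}
Let $\beta=(1-\vartheta)\beta_0+\vartheta\beta_1$ with $\vartheta\in[0,1]$. If a seminorm on $\bigcap_n\mathsf D(B^n)$ satisfies $|x|\le N_i\|x\|_{\beta_i}$ for $i=0,1$, then $|x|\lesssim N_0^{1-\vartheta}N_1^\vartheta\|x\|_\beta$.
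\end{lemma}

\begin{proof}
We may assume $\beta_0<\beta<\beta_1$. Take an integer $m\ge\beta-\beta_0$ and let $x'=(1-e^{-tB})^mx$. By \eqref{analytic}, $\|x'\|_{\beta_0}\lesssim t^{\beta-\beta_0}\|x\|_\beta$ and $\|x-x'\|_{\beta_1}\lesssim t^{\beta-\beta_1}\|x\|_\beta$. Choose $t^{\beta_1-\beta_0}=N_1/N_0$.
\end{proof}

\subsection{Stochastic differential equations}\label{ss:sde}
Let $H$ be a separable real Hilbert space and $W_H$ an $H$-cylindrical Brownian motion for a filtration $(\calF_t)$ satisfying the usual conditions. Let $Y$ be a \textsc{umd} space.

\subsubsection{Stochastic integration}
We write $\gamma(I;H,Y)$ for the space of $\gamma$-radonifying operators from $L^2(I;H)$ to $Y$, and $\gamma(I;Y)$ if $H=\R$. Both are abbreviated to $\gamma(I)$. We use the following standard facts \cite[Chapter 9]{HNVW}. The $\gamma$-norm has the ideal property and dominates the operator norm $\|\cdot\|_{\rm op}$. One has $\|h\otimes y\|_\gamma=\|h\|\|y\|$. For $\Phi\in\gamma(0,1)$, the element $1_I\Phi$ depends continuously on the endpoints of $I$. If $Y$ has type $2$, then $L^2(I;Y)\hookrightarrow\gamma(I;Y)$.

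For $1<q<\infty$ and adapted $\Phi\in L^q(\Omega;\gamma(0,1;H,Y))$, the stochastic integral is a continuous martingale and
\begin{equation}\label{ito}
\Big\|\sup_{t\le1}\Big\|\int_0^t\Phi\,dW_H\Big\|\,\Big\|_{L^q(\Omega)}\le c_{q,Y}\|\Phi\|_{L^q(\Omega;\gamma(0,1))},
\end{equation}
where $c_{q,Y}$ depends only on $q$ and $Y$. Elementary adapted processes are dense among such $\Phi$; see \cite{NVW07}. We also need the following special case of \cite[Lemma 2.16]{CH}, which comes from \cite{CN} and \cite[Proposition 4.5]{NVW08}. For a deterministic measurable scalar function $g$ on $[0,1]\times I$,
\begin{equation}\label{h1}
\Big\|t\mapsto\int_0^1g(u,t)\Phi(u)\,dW_H(u)\Big\|_{L^q(\Omega;\gamma(I))}\lesssim\sup_u\|g(u,\cdot)\|_{L^2(I)}\|\Phi\|_{L^q(\Omega;\gamma(0,1))}.
\end{equation}
The constant again depends only on $q$ and $Y$.

For vector- or operator-valued $\Phi$ and $0<q<\infty$, set
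\[
\Lambda(\Phi)=\sup_I|I|^{-1/2}\|\Phi\|_{\gamma(I)},\qquad|\Phi|_q=\sup_I|I|^{-1/2}\|\Phi\|_{L^q(\Omega;\gamma(I))}.
\]
Let $\V^q$ be the space of continuous adapted $X$-valued processes $V$ with
\[
\|V\|_{\V^q}:=\|V\|_{L^q(\Omega;C([0,1];X))}+|V|_q<\infty.
\]
It is a Banach space for $q\ge1$.

\subsubsection{The equation}
Our assumptions are as follows.
\begin{itemize}
\item[\bf(A)] $X$ is a \textsc{umd} space of type $\tau\in(1,2]$. The operators $A$ and $A_0$ generate analytic $C_0$-semigroups on $X$ and $X_0$, and both are of type $(\omega,\theta,K)$.
\item[\bf(F)] $\theta_F>-s_F$. The map $F:[0,1]\times X\to X_{\theta_F}$ is strongly measurable in $t$, and
\[
\|F(t,0)\|_{\theta_F}\le C_F,\qquad\|F(t,x)-F(t,y)\|_{\theta_F}\le C_F\|x-y\|.
\]
\item[\bf(G)] $\theta_G>-\frac12$. The map $G:[0,1]\times X\to\calL(H,X_{\theta_G})$ is $H$-strongly measurable in $t$. For all $I$ and all $X$-valued step functions $\phi_1,\phi_2$,
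\begin{align*}
\|G(\cdot,0)\|_{\gamma(I;H,X_{\theta_G})}&\le C_G|I|^{1/2},\\
\|G(\cdot,\phi_1)-G(\cdot,\phi_2)\|_{\gamma(I;H,X_{\theta_G})}&\le C_G\big(\|\phi_1-\phi_2\|_{L^2(I;X)}+\|\phi_1-\phi_2\|_{\gamma(I;X)}\big).
\end{align*}
\end{itemize}
For continuous $\phi\in\gamma(0,1;X)$, we define $G(\cdot,\phi)$ as the limit in $\gamma(0,1)$ along the dyadic averages of $\phi$. This is the pointwise composition whenever $G(t,\cdot)h$ is continuous, and the inequalities in (G) persist.

Condition (G) is implied by the corresponding condition in \cite{CH}, which has weights $(t-\cdot)^{-\alpha}$ and constants uniform in $\alpha\in[0,\frac12)$. For the first inequality take $\phi=0$ there and let $\alpha\uparrow\frac12$. For the second take $\alpha=0$ and the functions $1_I\phi_i$. If $\tau=2$, then (G) holds for every uniformly Lipschitz $G$ with values in $\gamma(H,X_{\theta_G})$ and with $G(\cdot,0)$ bounded.

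Put $\tS(t)=S_0(t)P_0$, and write
\begin{gather*}
\Psi*f(t)=\int_0^t\Psi(t-u)f(u)\,du,\qquad\Psi\diamond\Phi(t)=\int_0^t\Psi(t-u)\Phi(u)\,dW_H(u),\\
L_\Psi V=\Psi*F(\cdot,V)+\Psi\diamond G(\cdot,V).
\end{gather*}
Let $(\Psi,\xi)=(S,x_0)$ for \eqref{SDE} and $(\Psi,\xi)=(\tS,y_0)$ for \eqref{SDE0}. A \emph{solution} is a continuous adapted process $V$ such that, for all finite $m$ and $q$, one has $1_{\{\|\xi\|\le m\}}V\in\V^q$ and $V=\Psi(\cdot)\xi+L_\Psi V$ on $\{\|\xi\|\le m\}$. For negative admissible $\theta_\bullet$, the operator $\tS(t)$ is extended to $X_{\theta_\bullet}$ by Proposition \ref{p:sg}.

\subsection{Estimates for (stochastic) convolutions}
A \emph{kernel} is a map $\Psi:(0,1]\to\calL(Y,X)$ that is $C^1$ on each $J_j$ and for which the numbers
\[
k_j=\sup_{v\in J_j}\big(\|\Psi(v)\|+v\|\Psi'(v)\|\big)
\]
are finite. We put
\[
[\Psi]_{s,m}=\Big(\sum_{j\ge0}(2^{-js}k_j)^m\Big)^{1/m}.
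\]

\begin{lemma}\label{l:orbit}
If $g\in C^1((0,1];X)$ and $\|g(v)\|+v\|g'(v)\|\le c$ for all $v$, then $\Lambda(g)\lesssim c$.
\end{lemma}

\begin{proof}
If $I\cap J_j$ has endpoints $t_0<t_1$, then on this interval $g=g(t_1)-\int_{t_0}^{t_1}1_{(t_0,v]}g'(v)\,dv$. Hence $\|g\|_{\gamma(I\cap J_j)}\le2c|I\cap J_j|^{1/2}$. Finally, $\sum_j|I\cap J_j|^{1/2}\lesssim|I|^{1/2}$, because $I$ meets at most three $J_j$ with $2^{-j}>|I|$.
\end{proof}

The next proof uses the Besov embedding of \cite{KNVW}, in the form of a Haar expansion.

\begin{proposition}\label{p:det}
If $[\Psi]_{s_F,r}<\infty$ and $f\in L^\infty(0,1;Y)$, then $\Psi*f$ is continuous and
\[
\|\Psi*f\|_\infty+\Lambda(\Psi*f)\lesssim[\Psi]_{s_F,r}\|f\|_\infty.
\]
\end{proposition}

\begin{proof}
Let $\|f\|_\infty=1$ and $g=\Psi*f$. Then $\|g\|_\infty\le[\Psi]_{1,1}\lesssim[\Psi]_{s_F,r}$; for $\tau<2$ the last step is H\"older's inequality. The function $1_{J_j}\Psi$ has $L^1$-norm at most $2^{-j}k_j$ and variation at most $3k_j$ on $\R$. So the modulus of continuity of $g$ satisfies
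\[
\varpi(u)\lesssim\sum_jk_j\min\{2^{-j},u\}.
\]
If $\tau=2$, the embedding of $L^2$ into $\gamma$ finishes the proof.

Let $\tau<2$ and $\sigma=\frac1\tau-\frac12=1-s_F\in(0,1)$. Expand $g$ in the orthonormal Haar basis of $L^2(I)$. Each of the $2^n$ coefficients of generation $n$ has norm at most $(2^{-n}|I|)^{1/2}\varpi(2^{-n})$. Since $X$ has type $\tau$,
\[
|I|^{-1/2}\|g\|_{\gamma(I)}\lesssim\|g\|_\infty+\big\|(2^{n\sigma}\varpi(2^{-n}))_{n\ge0}\big\|_{\ell^\tau}.
\]
Moreover,
\[
2^{n\sigma}\varpi(2^{-n})\lesssim\sum_j2^{-js_F}k_j\cdot2^{(n-j)\sigma}\min\{1,2^{j-n}\}.
\]
The right-hand side is the convolution of $(2^{-js_F}k_j)$ with a summable sequence, so Young's inequality applies.
\end{proof}

\begin{lemma}\label{l:gauss}
Let $\Phi$ be an adapted random element of $\gamma(0,1;H,X)$ with $\|\Phi\|_\gamma\le m$ and $\|\Phi\|_{\rm op}\le\sigma$ almost surely. Then
\[
\P\Big(\Big\|\int_0^1\Phi\,dW_H\Big\|>c_{2,X}m+\sigma y\Big)\le e^{-y^2/2},\qquad y\ge0.
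\]
\end{lemma}

\begin{proof}
By Chebyshev's inequality it suffices to prove, for $\lambda>0$,
\begin{equation}\label{mgf}
\log\E e^{\lambda\xi}\le\lambda c_{2,X}m+\tfrac12\lambda^2\sigma^2,\qquad\xi=\Big\|\int_0^1\Phi\,dW_H\Big\|.
\end{equation}
Composing $\Phi$ with finite rank orthogonal projections of $H$ preserves the hypotheses. By Fatou's lemma we may therefore assume $H=\R^d$, and we may replace $\xi$ by its minimum with a constant. Write $W=W_H$.

Let $Z_1=e^{\lambda\xi}/\E e^{\lambda\xi}$, $d\Q=Z_1\,d\P$ and $Z_t=\E(Z_1|\calF_t)$. The martingale $Z$ is bounded above and away from zero. Its Kunita--Watanabe decomposition yields a predictable $u\in L^2(\Omega\times(0,1);\R^d)$ with $d\langle Z,W\rangle_t=Z_{t-}u_t\,dt$. By Girsanov's theorem \cite[Theorem III.3.11]{JS} and L\'evy's characterization, $\tilde W=W-\int_0^\cdot u_t\,dt$ is an $(\calF_t)$-Brownian motion under $\Q$.

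Write $\|u\|$ for the norm in $L^2(0,1;\R^d)$, and let
\[
Z'=\exp\Big(\int_0^1u\,dW-\tfrac12\|u\|^2\Big)=\exp\Big(\int_0^1u\,d\tilde W+\tfrac12\|u\|^2\Big).
\]
Since $\E Z'\le1$, Jensen's inequality gives $\E_\Q\log(Z'/Z_1)\le0$. That is,
\begin{equation}\label{entropy}
\log\E e^{\lambda\xi}\le\lambda\E_\Q\xi-\tfrac12\E_\Q\|u\|^2.
\end{equation}
Next, $\int\Phi\,dW=\int\Phi\,d\tilde W+\Phi u$, where the last term is the operator $\Phi$ applied to the path $u$. This is clear for elementary $\Phi$, and follows in general by approximation, since $Z_1$ and $1/Z_1$ are bounded. Applying \eqref{ito} under $\Q$ gives $\E_\Q\xi\le c_{2,X}m+\sigma\E_\Q\|u\|$. Insert this in \eqref{entropy} and use $\lambda\sigma\|u\|-\frac12\|u\|^2\le\frac12\lambda^2\sigma^2$ to obtain \eqref{mgf}.
\end{proof}

\begin{proposition}\label{p:stoch}
Let $\eps\in(0,\frac14)$, $q>1/\eps$ and $\kappa=\frac12-2\eps$. Let $\Psi$ be a kernel with $[\Psi]_{\kappa,1}<\infty$, and let $\Phi$ be an adapted random element of $\gamma(0,1;H,Y)$ with $|\Phi|_q<\infty$. Then $\Psi\diamond\Phi$ has a continuous version, and
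\begin{align}
|\Psi\diamond\Phi|_q&\lesssim[\Psi]_{1/2,1}|\Phi|_q,\label{s1}\\
\|\Psi\diamond\Phi\|_{L^q(\Omega;C^\eps([0,1];X))}&\lesssim[\Psi]_{\kappa,1}|\Phi|_q.\label{s2}
\end{align}
Moreover, for all integers $n\ge2$, with a constant independent of $n$,
\begin{multline}\label{s3}
\|\Psi\diamond\Phi\|_{L^q(\Omega;C([0,1];X))}\\
\lesssim\Big([\Psi]_{1/2,1}+\sqrt{\log n}\,[\Psi]_{1/2,2}+n^{-\eps}[\Psi]_{\kappa,1}\Big)\|\Lambda(\Phi)\|_{L^{4q}(\Omega)}.
\end{multline}
\end{proposition}

\begin{proof}
Let $\mathfrak m_j$ be the operator-valued measure on $\overline{J_j}$ with density $-\Psi'$, an atom $\Psi(2^{-j})$ at the right endpoint, and an atom $-\Psi(2^{-j-1}+)$ at the left endpoint. Its variation is at most $3k_j$, and $1_{J_j}\Psi=\int1_{(0,v]}\,\mathfrak m_j(dv)$. Extend $\Phi$ by zero to negative times. Then
\begin{equation}\label{pieces}
\Psi(t-\cdot)1_{(0,t)}\Phi=\sum_j\int\mathfrak m_j(dv)\,1_{[t-v,t)}\Phi,
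\end{equation}
and the series converges in $L^q(\Omega;\gamma(0,1))$. Let $M(t)=\int_0^t\Phi\,dW_H$, with $M(t)=0$ for $t<0$, and $\Delta_vM(t)=M(t)-M(t-v)$. The stochastic integral is a bounded linear map, so
\begin{equation}\label{rep}
\Psi\diamond\Phi(t)=\sum_j\int\mathfrak m_j(dv)\,\Delta_vM(t).
\end{equation}

By \eqref{ito} and Kolmogorov's criterion, $\|M\|_{L^q(\Omega;C^{1/2-\eps})}\lesssim|\Phi|_q$. Since $\|\Delta_vM\|_{C^\eps}\lesssim v^\kappa\|M\|_{C^{1/2-\eps}}$, formula \eqref{rep} defines a continuous version and gives \eqref{s2}.

Apply \eqref{h1} with $g(u,t)=1_{[t-v,t)}(u)$, $t\in I$. Here $\|g(u,\cdot)\|_{L^2(I)}^2\le\min\{v,|I|\}$, and $\Phi$ may be restricted to an interval of length at most $|I|+v$. Thus
\[
\|\Delta_vM\|_{L^q(\Omega;\gamma(I))}\lesssim\big(\min\{v,|I|\}(|I|+v)\big)^{1/2}|\Phi|_q\le(2v|I|)^{1/2}|\Phi|_q.
\]
This also shows that $v\mapsto\Delta_vM$ is continuous in $L^q(\Omega;\gamma(I))$, and \eqref{s1} follows from \eqref{rep}.

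Let $\Theta$ be the bracket in \eqref{s3}. Suppose first that $\Lambda(\Phi)\le1$ almost surely. The $j$th term of \eqref{pieces} has $\gamma$-norm at most $3k_j2^{-j/2}$, and is supported on $t-J_j$. These supports are disjoint. Hence the left-hand side of \eqref{pieces} has $\gamma$-norm at most $3[\Psi]_{1/2,1}$ and, by Cauchy--Schwarz, operator norm at most $3[\Psi]_{1/2,2}$. Lemma \ref{l:gauss} and a union bound give
\[
\Big\|\max_{1\le i\le n}\|\Psi\diamond\Phi(i/n)\|\Big\|_{L^{2q}(\Omega)}\lesssim[\Psi]_{1/2,1}+\sqrt{\log n}\,[\Psi]_{1/2,2}.
\]
Using \eqref{s2} between the grid points, we obtain $\|\Psi\diamond\Phi\|_{L^{2q}(\Omega;C)}\lesssim\Theta$.

In general, normalize $\|\Lambda(\Phi)\|_{L^{4q}}=1$. The process $\Lambda(1_{[0,t]}\Phi)$ is adapted, nondecreasing and left-continuous. For $i\ge0$, let $\sigma_i$ be the infimum of the times at which it exceeds $2^i$, or $1$ if there are none. Then $\Phi_i=1_{[0,\sigma_i]}\Phi$ is adapted and $\Lambda(\Phi_i)\le2^i$. By \eqref{rep}, $\Psi\diamond\Phi_i=\Psi\diamond\Phi$ on $\{\Lambda(\Phi)\le2^i\}$. Splitting $\Omega$ according to the size of $\Lambda(\Phi)$, H\"older's and Chebyshev's inequalities give
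\[
\|\Psi\diamond\Phi\|_{L^q(\Omega;C)}\lesssim\Theta+\sum_{i\ge1}2^i\Theta\,\P(\Lambda(\Phi)>2^{i-1})^{1/(2q)}\lesssim\Theta.\qedhere
\]
\end{proof}

\section{A perturbation result}\label{s:main}

\begin{theorem}\label{t:main}
Assume \textup{(A)}, \textup{(F)} and \textup{(G)}. Let $\delta,\eta\ge0$ and $p,D\in(0,\infty)$. Suppose that $\theta_F$ and $\theta_G$ are admissible and that $D_\delta(A,A_0)\le D$. Let $x_0\in L^p(\Omega,\calF_0;X_\eta)$ and $y_0\in L^p(\Omega,\calF_0;X)$. Then \eqref{SDE} and \eqref{SDE0} have unique solutions. These belong to $\V^p$, and
\begin{equation}\label{main}
\begin{aligned}
\|U-U^{(0)}\|_{\V^p}\lesssim{}&\|x_0-y_0\|_{L^p(\Omega;X)}+D^{\min\{1,\eta/\delta\}}\|x_0\|_{L^p(\Omega;X_\eta)}\\
&+\big(\rho_F(D)+\rho_G(D)\big)\big(1+\|x_0\|_{L^p(\Omega;X)}\big).
\end{aligned}
\end{equation}
The constant depends only on $X$, the exponents $p,\tau,\delta,\eta,\theta_F,\theta_G$, the numbers $\omega,\theta,K,\lambda_0$, and upper bounds for $\|P_0\|$, $C_F$, $C_G$ and $D$.
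\end{theorem}

\begin{remark}
Under \eqref{old}, both exponents are admissible and $\nu_\bullet=1<\mu_\bullet$. Decomposing $(0,t)$ into the intervals $t-J_j$ shows that
\[
\sup_t\|(t-\cdot)^{-\alpha}V\|_{L^p(\Omega;\gamma(0,t))}\lesssim|V|_p\qquad(\alpha<\tfrac12).
\]
So $\V^p$ embeds into the space $V_{\rm c}^{\alpha,p}$ used in \cite{CH}. Our solutions therefore agree with those of \cite{CH,NVW08}, and \eqref{main} with $\eta=\delta$ contains \cite[Theorem 3.1]{CH}.
\end{remark}

The proof uses two bounds for the difference $E(v)=S(v)-\tS(v)$, one suited to short times and one to long times. We prove them after the theorem. The case $\beta\in[\delta-1,\delta]$ of the second bound is in \cite[Proposition 3.2]{CH}.

\begin{proposition}\label{p:sg}
Assume \textup{(A)} and $D_\delta(A,A_0)\le D$. Let $\beta\ge\min\{0,\delta-1\}$, and put
\begin{align*}
(\nu_0,\alpha_0)&=\begin{cases}(\min\{1,\beta/\delta\},\,0),&\beta\ge0,\\ (\frac\beta{\delta-1},\frac\beta{\delta-1}),&\beta<0,\end{cases}\\
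(\nu_1,\alpha_1)&=\begin{cases}(1,\,(\delta-\beta)^+),&\beta\ge\delta-1,\\ (\frac\beta{\delta-1},\frac\beta{\delta-1}),&\beta<\delta-1.\end{cases}
\end{align*}
Then $E$ and $\tS$ define smooth functions from $(0,1]$ to $\calL(X_\beta,X)$, and
\begin{equation}\label{Ebound}
\|E(v)\|_{\calL(X_\beta,X)}+v\|E'(v)\|_{\calL(X_\beta,X)}\lesssim\min\{D^{\nu_0}v^{-\alpha_0},\,D^{\nu_1}v^{-\alpha_1}\}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $D>\frac12$, then \eqref{Ebound} holds with $\frac12$ in place of $D$, at the cost of a factor $2D$. So we may assume $D\le\frac12$. The proof has five parts. In Parts 2--4 the initial values are bounded.

\subsection*{Part 1. The kernels}
Fix $\bullet\in\{F,G\}$ and omit it as an index. Apply Proposition \ref{p:sg} with $\beta=\theta_\bullet$, so that $\nu_1=\nu$. Admissibility gives $\alpha_0<s$. Since $\alpha_0\ge\max\{-\beta,0\}$, the estimates \eqref{analytic} and \eqref{Ebound} show that, as kernels on $X_\beta$,
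\begin{equation}\label{crude}
S,\ \tS\text{ and }E\text{ satisfy }k_j\lesssim2^{j\alpha_0}.
\end{equation}

If $\delta=0$ or $\beta>\delta$, then $\alpha_1<s$ and $\nu<\mu$. Otherwise put $h=D^{1/\delta}$. The definitions give $D^{\nu_i}=h^{\beta+\alpha_i}$ for $i=0,1$, and $D^\mu=h^{\beta+s}$. Consequently $\mu-\nu=(s-\alpha_1)/\delta$, and for the kernel $E$,
\[
2^{-js}k_j\lesssim D^\mu\min\big\{(2^{-j}/h)^{s-\alpha_0},\ (2^{-j}/h)^{s-\alpha_1}\big\}.
\]
The terms with $2^{-j}\le h$ are bounded by a geometric series, and there are $\lesssim\ell$ other terms. Thus, in all cases and for $m\ge1$,
\begin{equation}\label{sums}
[E]_{s,m}\lesssim\begin{cases}D^\nu,&\nu<\mu\quad(\alpha_1<s),\\ D^\nu\ell^{1/m},&\nu=\mu\quad(\alpha_1=s),\\ D^\mu,&\nu>\mu\quad(\alpha_1>s).\end{cases}
\end{equation}

Fix $\eps\in(0,\frac14)$ such that, for both indices, $\alpha_0\le s-3\eps$, and $\alpha_1<s-2\eps$ whenever $\alpha_1<s$. Let $\kappa=\frac12-2\eps$ and $q>1/\eps$.

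\subsection*{Part 2. Existence, uniqueness and stability}
Let $\Psi\in\{S,\tS\}$, and let $\|\cdot\|_{q,t}$ be the $\V^q$-norm taken over $[0,t]$. For adapted $f$ and $\Phi$ write
\[
\|(f,\Phi)\|_q=\|f\|_{L^q(\Omega;L^\infty(0,1;X_{\theta_F}))}+|\Phi|_q,
\]
the last term being computed in $X_{\theta_G}$. By \eqref{crude} and Propositions \ref{p:det} and \ref{p:stoch},
\begin{equation}\label{long}
\|\Psi*f+\Psi\diamond\Phi\|_{\V^q}\lesssim\|(f,\Phi)\|_q.
\end{equation}
Suppose $f$ and $\Phi$ vanish before time $t-2^{-l}$. On $[0,t]$ we may then replace $\Psi$ by $1_{(0,2^{-l}]}\Psi$. For this kernel the relevant norms $[\cdot]_{s_F,r}$ and $[\cdot]_{\kappa,1}$ are $\lesssim2^{-l\eps}$, so
\begin{equation}\label{short}
\|\Psi*f+\Psi\diamond\Phi\|_{q,t}\lesssim2^{-l\eps}\|(f,\Phi)\|_q.
\end{equation}

Take $f=F(\cdot,V_1)-F(\cdot,V_2)$ and $\Phi=G(\cdot,V_1)-G(\cdot,V_2)$. By (F) and (G), $\|1_{[0,t]}(f,\Phi)\|_q\lesssim\|V_1-V_2\|_{q,t}$. Let $t_i=i2^{-l}$, and split $(f,\Phi)$ at $t_{i-1}$. For $l$ fixed and sufficiently large, \eqref{long} and \eqref{short} give
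\[
\|L_\Psi V_1-L_\Psi V_2\|_{q,t_i}\le\tfrac14\|V_1-V_2\|_{q,t_i}+C_1\|V_1-V_2\|_{q,t_{i-1}}
\]
with some $C_1\ge1$, the last term being absent for $i=1$. Therefore $L_\Psi$ has Lipschitz constant at most $\frac12$ for the equivalent norm $\max_{1\le i\le2^l}(4C_1)^{-i}\|\cdot\|_{q,t_i}$. In particular,
\begin{equation}\label{stab}
\|V_1-V_2\|_{\V^q}\lesssim\|(V_1-L_\Psi V_1)-(V_2-L_\Psi V_2)\|_{\V^q}.
\end{equation}
Also $\|L_\Psi0\|_{\V^q}\lesssim1$, and $\|\Psi(\cdot)\xi\|_{\V^q}\lesssim\|\xi\|_{L^\infty}$ by Lemma \ref{l:orbit}. So $V=\Psi(\cdot)\xi+L_\Psi V$ has a unique solution in $\V^q$, and
\begin{equation}\label{apriori}
\|V\|_{\V^q}\lesssim1+\|\xi\|_{L^\infty(\Omega;X)}.
\end{equation}
By uniqueness it does not depend on $q$. For $\Psi=\tS$ it takes values in the closed subspace $X_0$.

\subsection*{Part 3. A pathwise bound for the noise coefficient}
From now on, let $f=F(\cdot,U)$, $\Phi=G(\cdot,U)$ and $m_0=1+\|x_0\|_{L^\infty(\Omega;X)}$. Then $\|(f,\Phi)\|_q\lesssim m_0$ by \eqref{apriori}. We claim that
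\begin{equation}\label{Lam}
\|\Lambda(\Phi)\|_{L^q(\Omega)}\lesssim m_0\qquad\text{for every }q>1/\eps.
\end{equation}
On a dyadic interval $I=[t,t+2^{-l}]$, the semigroup law gives
\[
U=S(\cdot-t)U(t)+R_I,\qquad R_I=S*(1_If)+S\diamond(1_I\Phi).
\]
By Lemma \ref{l:orbit}, the first term has $\gamma(I)$-norm $\lesssim|I|^{1/2}\|U\|_\infty$. By \eqref{short},
\[
\E\sup_{I\text{ dyadic}}\big(|I|^{-1/2}\|R_I\|_{\gamma(I)}\big)^q\lesssim\sum_{l\ge0}2^l2^{-l\eps q}m_0^q\lesssim m_0^q.
\]
Every interval is covered by two dyadic intervals of at most twice its length. Hence $\|\Lambda(U)\|_{L^q}\lesssim m_0$. By (G), $\Lambda(\Phi)\lesssim1+\|U\|_\infty+\Lambda(U)$, which proves \eqref{Lam}.

\subsection*{Part 4. The error for bounded initial values}
Apply \eqref{stab} with $\Psi=\tS$, $V_1=U$ and $V_2=U^{(0)}$. This gives
\[
\|U-U^{(0)}\|_{\V^q}\lesssim\|\tS(\cdot)(x_0-y_0)+E(\cdot)x_0+E*f+E\diamond\Phi\|_{\V^q}.
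\]
By Lemma \ref{l:orbit} and the first bound in \eqref{Ebound} with $\beta=\eta$, the first two terms contribute
\[
\lesssim\|x_0-y_0\|_{L^\infty(\Omega;X)}+D^{\min\{1,\eta/\delta\}}\|x_0\|_{L^\infty(\Omega;X_\eta)}.
\]
By Proposition \ref{p:det} and \eqref{sums}, $\|E*f\|_{\V^q}\lesssim\rho_F(D)m_0$. By \eqref{s1} and \eqref{sums}, $|E\diamond\Phi|_q\lesssim\rho_G(D)m_0$.

It remains to bound the supremum of $E\diamond\Phi$. If $\nu_G<\mu_G$, then $\alpha_1<\kappa$, so $[E]_{\kappa,1}\lesssim D^{\nu_G}$, and \eqref{s2} suffices. Otherwise use \eqref{s3} and \eqref{Lam} with $n=\lceil D^{-1/\eps}\rceil$. Here $\log n\lesssim\ell$, and $n^{-\eps}[E]_{\kappa,1}\lesssim D\le\rho_G(D)$ by \eqref{crude}. By \eqref{sums}, the other two terms in \eqref{s3} are bounded by a multiple of
\[
D^{\nu_G}(\ell+\ell^{1/2}\ell^{1/2})\quad\text{if }\nu_G=\mu_G,\qquad D^{\mu_G}(1+\ell^{1/2})\quad\text{if }\nu_G>\mu_G.
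\]
We have proved that $\|U-U^{(0)}\|_{\V^q}\lesssim\|\zeta\|_{L^\infty(\Omega)}$, where
\[
\zeta=\|x_0-y_0\|+D^{\min\{1,\eta/\delta\}}\|x_0\|_\eta+\big(\rho_F(D)+\rho_G(D)\big)(1+\|x_0\|).
\]

\subsection*{Part 5. General initial values and all moments}
Conditioning on a set in $\calF_0$ of positive probability preserves $W_H$ and the stochastic integrals, and none of our constants depends on the probability space. Part 2 therefore gives unique, mutually consistent solutions on the sets $\{\|\xi\|\le m\}$. This proves existence and uniqueness.

Take $q>\max\{p,1/\eps\}$, and let $\Omega_i=\{2^i<\zeta\le2^{i+1}\}$ for $i\in\mathbb Z$. These sets belong to $\calF_0$ and partition $\Omega$. Let $Z$ be $\|U-U^{(0)}\|_\infty$, or $|I|^{-1/2}\|U-U^{(0)}\|_{\gamma(I)}$ for a fixed $I$. Apply Part 4 under $\P(\cdot|\Omega_i)$. By Jensen's inequality,
\[
\E Z^p\le\sum_i\P(\Omega_i)\,\E(Z^q|\Omega_i)^{p/q}\lesssim\sum_i\P(\Omega_i)2^{ip}\le\E\zeta^p,
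\]
where null sets are omitted. This is \eqref{main}. The same argument applied to \eqref{apriori} shows that both solutions belong to $\V^p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sg}]
For $z\in\Sigma_{\pi/2+\theta}$, let $R_z=R(\lambda_0+z:A)$ and $\tilde R_z=R(\lambda_0+z:A_0)P_0$. Both have norm $\lesssim|z|^{-1}$. As in \cite[Lemma 3.3]{CH},
\begin{equation}\label{resid}
R_z-\tilde R_z=(1-z\tilde R_z)(R_0-\tilde R_0)BR_z.
\end{equation}
Indeed, $(1-z\tilde R_z)\tilde R_0=\tilde R_z$ and $BR_z=1-zR_z$, so the right-hand side equals $(R_z-z\tilde R_zR_z)-(\tilde R_z-z\tilde R_zR_z)$. Hence, for $x\in\bigcap_n\mathsf D(B^n)$,
\[
\|(R_z-\tilde R_z)x\|\lesssim\min\big\{|z|^{-1}\|x\|,\ D\|x\|_{\delta-1},\ D|z|^{-1}\|x\|_\delta\big\}.
\]
Let $\Gamma$ be the upward oriented boundary of $\Sigma_{\pi/2+\theta/2}\cup\{|z|<1\}$, and differentiate
\[
E(v)=\frac1{2\pi i}\int_{v^{-1}\Gamma}e^{(\lambda_0+z)v}(R_z-\tilde R_z)\,dz
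\]
with the contour held fixed. For $0<v\le1$ we obtain
\[
\|E(v)x\|+v\|E'(v)x\|\lesssim\min\big\{\|x\|,\ Dv^{-1}\|x\|_{\delta-1},\ D\|x\|_\delta\big\}.
\]
Now apply Lemma \ref{l:int} to each pair among the exponents $0,\delta-1,\delta$. The left-hand side is bounded by a multiple of $\|x\|_\beta$ times
\begin{itemize}
\item $D^{\beta/\delta}$, if $0\le\beta<\delta$;
\item $Dv^{\beta-\delta}$, if $\delta-1\le\beta\le\delta$;
\item $(D/v)^{\beta/(\delta-1)}$, if $\delta\ne1$ and $\beta$ lies between $0$ and $\delta-1$.
\end{itemize}
For $\beta\ge\delta$ we have the bound $D$. Together these give \eqref{Ebound}. Thus $\tS(v)=S(v)-E(v)$ extends by density to an operator from $X_\beta$ into $X_0$. Smoothness follows from $\tS(v)=S_0(v-v_0)\tS(v_0)$ for $v>v_0>0$.
\end{proof}

\section{Optimality}\label{s:opt}

Fix $\tau$, $\delta$, $p$, $\theta_F>-s_F$ and $\theta_G>-\frac12$. In this section $X_0=X$, $H=\R$ and $\lambda_0=0$. Given $X$ and $C\ge1$, let $\Err_{X,C}(D)$ be the supremum of
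\[
\|U-U^{(0)}\|_{L^p(\Omega;C([0,1];X))}
\]
over all data with the following properties:
\begin{itemize}
\item $A,A_0\in\calL(X)$ are of type $(-\frac12,\frac\pi4,C)$, and $D_\delta(A,A_0)\le CD$;
\item $C_F,C_G\le C$ and $x_0=y_0=0$.
\end{itemize}
Since $A$ is bounded, all $X_\beta$ coincide as sets, and both equations have solutions whether or not the exponents are admissible.

\begin{theorem}\label{t:opt}
Let $\bullet\in\{F,G\}$ and $\eps\in(0,\frac12)$. There exist a \textsc{umd} space $X$ of type $\tau$ and a constant $C$ such that, for all sufficiently small $D>0$:
\begin{enumerate}
\item if $\theta_\bullet$ is not admissible, then $\Err_{X,C}(D)=\infty$;
\item if $\theta_\bullet$ is admissible and $\nu_\bullet\ne\mu_\bullet$, then $\Err_{X,C}(D)\gtrsim\rho_\bullet(D)$;
\item if $\theta_\bullet$ is admissible and $\nu_\bullet=\mu_\bullet$, then $\Err_{X,C}(D)\gtrsim\rho_\bullet(D)\ell^{-\eps}$.
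\end{enumerate}
If $\bullet=G$ or $\tau=2$, then $X$ can be taken to be a Hilbert space. The exponent $\min\{1,\eta/\delta\}$ in \eqref{main} is also optimal.
\end{theorem}

All examples come from one construction. Write $\beta=\theta_\bullet$ and $s=s_\bullet\in[\frac12,1]$. For $b\ge1$ put
\[
a=a(b)=\frac b{1+Db^\delta},\qquad w=b^{-\beta}\Big(1-\frac ab\Big),\qquad\psi(v)=b^{-\beta}(e^{-av}-e^{-bv}).
\]
With $y=(b-a)/a$ we have $\psi(v)=b^{-\beta}e^{-av}(1-e^{-yav})$ and $1-a/b=y/(1+y)$. Hence, for an absolute constant $c_0>0$,
\begin{equation}\label{psi}
0\le\psi\le2w\ \text{ on }[0,\infty),\qquad\psi\ge c_0w\ \text{ on }[\tfrac1{4a},\tfrac1a].
\end{equation}
The quantity that governs the error is $\chi(b):=wa^{-s}=Db^{\delta-\beta-s}(1+Db^\delta)^{s-1}$. It lies between $\frac12\bar\chi(b)$ and $\bar\chi(b)$, where
\begin{equation}\label{chi}
\bar\chi(b)=\begin{cases}Db^{\delta-\beta-s},&Db^\delta\le1,\\ D^sb^{s(\delta-1)-\beta},&Db^\delta\ge1.\end{cases}
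\end{equation}

Let $Q_0,\dots,Q_J$ be mutually annihilating projections on $X$ whose sum is the identity, and suppose $\|Q_1+\dots+Q_j\|\le C_0$ for all $j$. Let $(b_j)$ and $a_j=a(b_j)$ be monotone sequences in $[1,\infty)$, with associated $w_j$ and $\psi_j$. Define
\[
A=-Q_0-\sum_{j=1}^Jb_jQ_j,\qquad A_0=-Q_0-\sum_{j=1}^Ja_jQ_j.
\]
The functions $y\mapsto z/(z+y-\frac12)$ on $[1,\infty)$ are bounded and of bounded variation, uniformly in $z\in\Sigma_{3\pi/4}$. Summation by parts shows that $A$ and $A_0$ are of type $(-\frac12,\frac\pi4,C)$, with $C$ depending only on $C_0$. Since $a_j^{-1}-b_j^{-1}=Db_j^{\delta-1}$,
\[
D_\delta(A,A_0)=D\|1-Q_0\|\le C_0D,\qquad E(v)(-A)^{-\beta}=-\sum_j\psi_j(v)Q_j.
\]

We use two facts about centred Gaussian variables \cite[Corollary 3.2 and Theorem 3.18]{LT}. First, all moments of the norm of a Gaussian vector are equivalent. Second, if $Z_0,\dots,Z_n$ are real, jointly Gaussian and have mutual $L^2$-distances at least $\sigma$, then $\E\max_i|Z_i|\gtrsim\sigma\sqrt{\log(n+1)}$ (Sudakov's inequality).

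\begin{lemma}\label{l:ex}
Let $r_F=r$, $r_G=1$ and $\eps\in(0,\frac12)$. There is an absolute integer $N\ge2$ for which the following hold. In each statement, $X$, $C$ and the implied constant are independent of $D$, $J$ and the numbers $b$, $b_j$, $\bar\chi$.
\begin{enumerate}
\item If $a(b)\ge1$, then $\Err_{X,C}(D)\gtrsim\chi(b)$. For $\bullet=G$ one has $\Err_{X,C}(D)\gtrsim\chi(b)\sqrt{\log(1+a(b))}$.
\item Let $J$ be even and $(b_j)_{j=1}^J$ monotone, with $a(b_j)=N^{J+j}$ and $\bar\chi(b_j)=\bar\chi$ for all $j$. Then $\Err_{X,C}(D)\gtrsim\bar\chi J^{1/r_\bullet-\eps}$.
\end{enumerate}
\end{lemma}

The use of conditional bases to construct sectorial operators follows Baillon and Cl\'ement \cite{BC}; Babenko's basis, used below, also appears in the counterexample of \cite{VW}. The last decomposition in the proof is modelled on Fackler's \cite{Fa}.

\begin{proof}
\emph{Statement (1) for $G$.} Take $X=\C$, $J=1$, $Q_1=1$, $F=0$ and $G=b^{-\beta}$. The error is $-\int_0^t\psi(t-u)\,dW_H(u)$. Its values at the times $i/a$, $0\le i\le a$, have mutual $L^2$-distances at least $\|\psi\|_{L^2(0,1/a)}\gtrsim wa^{-1/2}=\chi(b)$. Apply Sudakov's inequality.

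\smallskip
\emph{Statement (1) for $F$.} Take $X=\ell^\tau\oplus\ell^\tau$, $J=1$, and let $Q_1$ be the projection onto the first summand. Put
\[
F(t,\cdot)=b^{-\beta}(e_{\lceil at\rceil},0)\quad(t>0),\qquad G(t,(x,y))=(0,x).
\]
The map $G$ takes values in the range of $Q_0$, where all norms $\|\cdot\|_\beta$ agree. So (G) holds by the ideal property.

The first component $z$ of the error is deterministic. For $1\le i\le a$ and $t$ in the second half of $(\frac{i-1}a,\frac ia]$, \eqref{psi} gives
\[
|z_i(t)|=\int_0^{t-(i-1)/a}\psi(v)\,dv\ge\frac{c_0w}{4a}.
\]
The second component at time $1$ is $\int_0^1e^{t-1}z(t)\,dW_H(t)$. It thus has at least $a/2$ Gaussian coordinates of standard deviation $\gtrsim wa^{-3/2}$. Its norm in $L^\tau(\Omega;\ell^\tau)$ is therefore $\gtrsim wa^{1/\tau-3/2}=\chi(b)$.

\smallskip
\emph{Statement (2) for $G$, and for $F$ if $\tau=2$.} Let $\vartheta=1-2\eps$. Let $X$ be the closed span of $f_j(x)=e^{ijx}$, $j\ge1$, in $L^2((-\pi,\pi),|x|^{-\vartheta}dx)$. By Babenko's theorem \cite{Ba}, $(f_j)$ is a Schauder basis of $X$. Let $Q_1,\dots,Q_J$ be its first coordinate projections. The functional
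\[
x^*(f)=J^{(1+\vartheta)/2}\int_{-1/J}^{1/J}f(x)\,dx
\]
has norm at most $\sqrt2$ by Cauchy--Schwarz, and $x^*(f_j)\ge J^{(\vartheta-1)/2}$ for $j\le J$.

Let $t_i=i/a_1$ for $0\le i\le a_1$. Set $g(u)=b_j^{-\beta}f_j$ if $t_i-u\in(\frac1{2a_j},\frac1{a_j}]$ for some $i\ge1$ and $j\le J$, and $g(u)=0$ otherwise. These intervals are disjoint, and $\|g(u)\|_\beta\le\|f_1\|$.

For $\bullet=F$ and $\tau=2$ we have $s=1$. Take $F=g$ and $G=0$. By \eqref{psi},
\[
|x^*(U(t_1)-U^{(0)}(t_1))|\gtrsim J^{(\vartheta-1)/2}\sum_jw_j/a_j\eqsim\bar\chi J^{1-\eps}.
\]

For $\bullet=G$ take $F=0$ and $G=g$. The variables $Z_i=x^*(U(t_i)-U^{(0)}(t_i))$ are real and Gaussian. For $i'<i$, the contribution of the noise on $(t_{i-1},t_i)$ alone gives
\[
\E|Z_i-Z_{i'}|^2\gtrsim J^{\vartheta-1}\sum_jw_j^2/a_j\eqsim\bar\chi^2J^\vartheta.
\]
There are more than $N^J$ such variables, so $\E\max_i|Z_i|\gtrsim\bar\chi J^{\vartheta/2}J^{1/2}=\bar\chi J^{1-\eps}$.

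\smallskip
\emph{Statement (2) for $F$ if $\tau<2$.} The space
\[
X=\ell^{1/\eps}(\ell^\tau)\oplus\ell^\tau(\ell^\tau)\oplus\ell^\tau(\ell^\tau)
\]
is \textsc{umd} and has type $\tau$. Write its elements as $(u,x,y)$, with $u=(u_k)_k$ and so on, and let $\iota_k$ insert a vector of $\ell^\tau$ in position $k$. For $k\le J/2$ define
\[
Q_{2k-1}(u,x,y)=(\iota_ku_k,\iota_ku_k,0),\qquad Q_{2k}(u,x,y)=(0,\iota_k(x_k-u_k),0).
\]
These are mutually annihilating projections, and $Q_{2k-1}+Q_{2k}$ is a coordinate projection. Their partial sums are thus uniformly bounded. Put
\[
F(t,\cdot)=J^{-\eps}(-A)^{-\beta}\Big(\sum_{k\le J/2}\iota_ke_{\lceil a_{2k}t\rceil},\,0,\,0\Big),\qquad G(t,(u,x,y))=(0,0,x).
\]
Then $C_F$ and $C_G$ are bounded independently of $J$.

The second component $z$ of the error is deterministic. For $t\in(\frac{i-1}{a_{2k}},\frac i{a_{2k}}]$, its coordinate $(k,i)$ is
\[
z_{k,i}(t)=J^{-\eps}\int_0^{t-(i-1)/a_{2k}}\big(\psi_{2k}(v)-\psi_{2k-1}(v)\big)\,dv.
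\]
We have $w_{2k-1}\le2N^{-s}w_{2k}\le2N^{-1/2}w_{2k}$. Choose $N$ with $4N^{-1/2}\le c_0/8$. By \eqref{psi}, $z_{k,i}\ge J^{-\eps}c_0w_{2k}/(8a_{2k})$ on the second half of this interval. As in statement (1), the third component of the error at time $1$ has $\tau$th moment
\[
\gtrsim\sum_{k\le J/2}a_{2k}\big(J^{-\eps}w_{2k}a_{2k}^{-3/2}\big)^\tau\eqsim J^{1-\eps\tau}\bar\chi^\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:opt}]
We choose the parameters in Lemma \ref{l:ex} using \eqref{chi}. For small $D$ we have $1\le a(2)\le2$. If $\delta>0$, put $b_*=D^{-1/\delta}$, so that $a(b_*)=b_*/2$. If $\delta>1$, put $b^*=(2D)^{-1/(\delta-1)}\ge b_*$, so that $1\le a(b^*)\le2$.

(2) If $\nu_\bullet<\mu_\bullet$, use Lemma \ref{l:ex}(1) with $b=2$ when $\nu_\bullet=1$, and with $b=b^*$ when $\nu_\bullet<1$. In both cases $\chi(b)\eqsim D^{\nu_\bullet}$. If $\mu_\bullet<\nu_\bullet$, use $b=b_*$. Then $\chi(b)\eqsim D^{\mu_\bullet}$ and $\log(1+a(b))\eqsim\ell$.

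(3) There are two possibilities. If $\beta=\delta-s$ and $\nu_\bullet=1$, then $\bar\chi=D$ on $[2,b_*]$. Otherwise $\delta>1$, $\beta=s(\delta-1)$ and $\nu_\bullet=s$, and then $\bar\chi=D^s$ on $[b_*,b^*]$. On the interval in question, the continuous function $a$ runs from a value at most $2$ at one end to $b_*/2$ at the other. Let $J\eqsim\ell$ be the largest even integer with $N^{2J}\le b_*/2$. The intermediate value theorem gives a monotone sequence $(b_j)$ in that interval with $a(b_j)=N^{J+j}$. Apply Lemma \ref{l:ex}(2).

(1) Here $-s<\beta<0$ and $\beta\le s(\delta-1)$, which forces $\delta>0$. Since $D_\delta\lesssim D_1$ for $\delta>1$, we may assume $\delta\le1$. Then $a$ is increasing. If $\beta<s(\delta-1)$, then $\chi(b)\to\infty$ as $b\to\infty$, and Lemma \ref{l:ex}(1) applies. If $\beta=s(\delta-1)$, then $\delta<1$, $a(b)\to\infty$, and $\bar\chi=D^s$ on $[b_*,\infty)$. So Lemma \ref{l:ex}(2) applies with arbitrarily large $J$.

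Finally, take $X=\C$, $F=G=0$, $\beta=\eta$ and $x_0=y_0=b^{-\eta}$, so that $\|x_0\|_\eta=1$. The error at time $1/a$ has modulus $\psi(1/a)\ge c_0w$. This is $\gtrsim D$ for $b=2$, and $\gtrsim D^{\eta/\delta}$ for $b=b_*$.
\end{proof}

\section{Yosida approximations}\label{s:yos}

Let $A_n=nAR(n:A)$, and let $U^{(n)}$ solve \eqref{SDE} with $A_n$ in place of $A$.

\begin{theorem}\label{t:yos}
Let $X$ and $A$ be as in \textup{(A)}, and assume \textup{(F)} and \textup{(G)} with $\theta_F,\theta_G\ge0$. Let $p\in(0,\infty)$, $\eta\in[0,1]$ and $x_0\in L^p(\Omega,\calF_0;X_\eta)$. For all sufficiently large $n$,
\[
\|U-U^{(n)}\|_{\V^p}\lesssim\big(n^{-\eta}+\rho_F(1/n)+\rho_G(1/n)\big)\big(1+\|x_0\|_{L^p(\Omega;X_\eta)}\big),
\]
where the rates \eqref{rates} are taken with $\nu_\bullet=1$ and $\mu_\bullet=s_\bullet+\theta_\bullet$. In particular, $\rho_G(1/n)\eqsim n^{-1/2-\theta_G}\sqrt{\log n}$ if $\theta_G<\frac12$.
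\end{theorem}

\begin{proof}
With $z=(n^{-1}+\lambda^{-1})^{-1}$, a direct computation gives
\begin{equation}\label{yos}
R(\lambda:A_n)=\frac1{n+\lambda}+\frac{n^2}{(n+\lambda)^2}R(z:A)
\end{equation}
whenever $z$ is in the resolvent set of $A$. Let $\lambda\in\Sigma_{\pi/2+\theta/2}$. Then $z$ lies in the same sector, $|z|\ge\frac12\min\{n,|\lambda|\}$, and $|n+\lambda|\gtrsim\max\{n,|\lambda|\}$. If $n$ and $|\lambda|$ exceed a constant depending on $\omega$ and $\theta$, it follows that $z\in\omega+\Sigma_{\pi/2+\theta}$ and $\|R(z:A)\|\le2K/|z|$. Then \eqref{yos} gives $\|R(\lambda:A_n)\|\lesssim|\lambda|^{-1}$. Thus $A$ and all $A_n$ with $n$ large have a common type $(\omega',\theta/2,K')$.

For fixed $\lambda=\lambda_0>\omega'$ we have $|z-\lambda_0|\lesssim1/n$, and \eqref{yos} yields $D_1(A,A_n)\lesssim1/n$. Apply Theorem \ref{t:main} with $\delta=1$ and $X_0=X$.
\end{proof}

\begin{remark}
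The factor $\sqrt{\log n}$ is needed even for one fixed equation. Let $0\le\theta_G<\frac12$, $X=\ell^2$, $H=\R$, $Ae_k=-2^ke_k$, $F=0$ and $x_0=0$. Put $G(t,\cdot)=2^{-k\theta_G}e_k$ for $t\in(\frac1{k+1},\frac1k]$.

For $2^k\le n<2^{k+1}$, the $k$th coordinate is the scalar example of Lemma \ref{l:ex}(1) with $\delta=1$, $D=1/n$ and $b=2^k$, except that the noise acts only on an interval of length $\frac1{k(k+1)}$. This interval contains $\eqsim2^k/k^2$ points with spacing $1/a(b)$. Sudakov's inequality gives, for all large $n$,
\[
\|U-U^{(n)}\|_{L^p(\Omega;C([0,1];X))}\gtrsim n^{-1/2-\theta_G}\sqrt{\log n}.
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} K.~I. Babenko, \emph{On conjugate functions}, Dokl. Akad. Nauk SSSR \textbf{62} (1948), 157--160.

\bibitem{BC} J.-B. Baillon and Ph. Cl\'ement, \emph{Examples of unbounded imaginary powers of operators}, J. Funct. Anal. \textbf{100} (1991), 419--434.

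\bibitem{BD} M. Bou\'e and P. Dupuis, \emph{A variational representation for certain functionals of Brownian motion}, Ann. Probab. \textbf{26} (1998), 1641--1659.

\bibitem{CH} S. Cox and E. Hausenblas, \emph{A perturbation result for quasi-linear stochastic differential equations in UMD Banach spaces}, arXiv:1203.1606.

\bibitem{CH2} S. Cox and E. Hausenblas, \emph{Pathwise space approximations of semi-linear parabolic SPDEs with multiplicative noise}, arXiv:1812.07419.

\bibitem{CN} S. Cox and J. van Neerven, \emph{Pathwise H\"older convergence of the implicit Euler scheme for semi-linear SPDEs with multiplicative noise}, arXiv:1201.4465.

\bibitem{CW} S. Cox and J. van Winden, \emph{Sharp supremum and H\"older bounds for stochastic integrals indexed by a parameter}, arXiv:2409.13615.

\bibitem{Fa} S. Fackler, \emph{The Kalton--Lancien theorem revisited: maximal regularity does not extrapolate}, J. Funct. Anal. \textbf{266} (2014), 121--138.

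\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach Spaces, Volume II}, Springer, 2017.

\bibitem{JS} J. Jacod and A.~N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{KNVW} N. Kalton, J. van Neerven, M. Veraar and L. Weis, \emph{Embedding vector-valued Besov spaces into spaces of $\gamma$-radonifying operators}, Math. Nachr. \textbf{281} (2008), 238--252.

\bibitem{KV} K. Klioba and M. Veraar, \emph{Pathwise uniform convergence of time discretisation schemes for SPDEs}, arXiv:2303.00411.

\bibitem{Kr} R. Kruse, \emph{Optimal error estimates of Galerkin finite element methods for stochastic partial differential equations with multiplicative noise}, IMA J. Numer. Anal. \textbf{34} (2014), 217--251.

\bibitem{KN} M. Kunze and J. van Neerven, \emph{Approximating the coefficients in semilinear stochastic partial differential equations}, J. Evol. Equ. \textbf{11} (2011), 577--604.

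\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{Le} J. Lehec, \emph{Representation formula for the entropy and functional inequalities}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013), 885--899.

\bibitem{LZ} B. Li and Q. Zhou, \emph{Pathwise uniform convergence of a full discretization for a three-dimensional stochastic Allen--Cahn equation with multiplicative noise}, arXiv:2405.03016.

\bibitem{NVW07} J. van Neerven, M. Veraar and L. Weis, \emph{Stochastic integration in UMD Banach spaces}, Ann. Probab. \textbf{35} (2007), 1438--1478.

\bibitem{NVW08} J. van Neerven, M. Veraar and L. Weis, \emph{Stochastic evolution equations in UMD Banach spaces}, J. Funct. Anal. \textbf{255} (2008), 940--993.

\bibitem{Pa} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.

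\bibitem{PV} M. Pronk and M. Veraar, \emph{A new approach to stochastic evolution equations with adapted drift}, arXiv:1312.0889.

\bibitem{Se} J. Seidler, \emph{Exponential estimates for stochastic convolutions in 2-smooth Banach spaces}, Electron. J. Probab. \textbf{15} (2010), 1556--1573.

\bibitem{VW} M. Veraar and J. van Winden, \emph{No free lunch for continuity of stochastic convolutions}, arXiv:2609.12688.

\end{thebibliography}
\end{document}
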